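# MINIMAX AND ADAPTIVE ESTIMATION OF THE NULL DENSITY AND THE NONNULL PROPORTION OVER THE WHOLE RANGE OF SPARSITY AND SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

Cai and Jin (2010) found the minimax rates for the null parameters and the nonnull proportion in the Gaussian two-group model. They assumed smoothness $\alpha>2$, a derivative condition, bounded moments and moderate sparsity, and their estimators are tuned to the sparsity.

We determine the rates for every $\alpha>0$, uniformly in the bound $\eta\in(0,1)$ on the proportion, with no moment or derivative condition. A single estimator without tuning parameters is rate optimal for all $\alpha$ and throughout a much larger range of $\eta$ than theirs. New rates appear when the null fraction falls to order $(\log n)^{-\alpha/2}$, and they differ according as $\alpha<1$ or $\alpha\ge1$. For $\alpha\ge 1$ the risks for the variance and the proportion jump to order one. We locate the jump to second order, and the narrow window containing it is the only case left open. We also treat exponentially decaying characteristic functions, where the parametric rate predicted by Cai and Jin holds for polynomially small proportions and fails for fixed ones.

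## 1. Introduction

Many multiple testing procedures take the null density and the proportion of nonnull effects as inputs. Efron (2004) showed that the theoretical null can be misleading, so both may have to be learned from the test statistics. A standard model for this purpose is

$$
X_1,\dots,X_n\overset{\text{i.i.d.}}{\sim} f=(1-\varepsilon)N(u,\sigma^2)+\varepsilon\int N(u+\sigma y,\sigma^2)\,dG(y). \tag{1.1}
$$

It includes Gaussian location–scale mixtures whose nonnull variances are at least $\sigma^2$, since the excess variance can be absorbed into $G$.

Building on Jin and Cai (2007) and Jin (2008), Cai and Jin (2010) considered $\varepsilon\le\eta$ and $|\hat G(t)|\lesssim |t|^{-\alpha}$, where $\hat G$ is the characteristic function. They obtained the minimax squared errors

$$
\eta^2(\log n)^{-\alpha-1},\qquad \eta^2(\log n)^{-\alpha-2},\qquad \eta^2(\log n)^{-\alpha} \tag{1.2}
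$$

for $u$, $\sigma^2$ and $\varepsilon$. When the null is unknown, they require $\alpha>2$, a matching decay of the derivative of the characteristic function, at least four bounded moments, and $\eta=\varepsilon_0n^{-\beta}$ with $\varepsilon_0<1$ and $\beta<1/2$. Their tuning parameter must be below $1/2-\beta$, and they pose its adaptive choice as a problem.

The closest later work is Kotekal and Gao (2024), which extends a variance bound of Comminges, Collier, Ndaoud and Tsybakov (2021). It gives minimax rates and adaptive estimators for $u$ and $\sigma^2$ when $G$ is arbitrary and $\eta<1/2$. For $\eta\le1/4$ these rates are $n^{-1}+\eta^2/L$ and $n^{-1}+\eta^2/L^2$, where $L=\log(e+n\eta^2)$. They do not benefit from smoothness, and without smoothness $\varepsilon$ cannot be estimated. Wang, Chai and Gao (2026) study confidence intervals in the same model, and Carpentier and Verzelen (2019) study tests of sparsity. Gugushvili, van Es and Spreij (2011) estimate $\varepsilon$ over Sobolev classes when the null is known. For deconvolution with an unknown noise level, see Butucea and Matias (2005).

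In this paper we keep only the assumption $|\hat G(t)|\le A|t|^{-\alpha}$. There are four contributions.

1. The rates (1.2) extend to all $\alpha>0$ and to arbitrarily small $\eta$, without moment or derivative conditions.
2. One estimator attains them without knowing $\alpha$, $A$ or $\eta$, up to an unavoidable term $1/n$ for the proportion.
3. We find the rates as $\eta\to1$, including the thresholds at which consistency is lost.
4. We find the sharp rates under exponential decay of $\hat G$ for fixed $\eta$.

Sections 2 and 3 treat the null parameters and the proportion. Section 4 considers exponential decay, and Section 5 is a discussion. The theorems are proved in Section 6 and the technical lemmas in the Appendix.

## 2. Estimating the null parameters: Minimax risk and adaptive estimators

We regard each $f$ as carrying its parameters $(\varepsilon,u,\sigma,G)$.

**Definition 2.1.** For $\alpha,A>0$ and $\eta\in(0,1)$, let $\mathcal F=\mathcal F(\alpha,A,\eta)$ consist of all $f$ in (1.1) with $u\in\mathbb R$, $\sigma>0$, $0\le\varepsilon\le\eta$ and $|\hat G(t)|\le A|t|^{-\alpha}$ for all $t\ne0$.

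The minimax risks are

$$
R_n^u=\inf_{\hat u}\sup_{\mathcal F}E\min\Big\{1,\frac{(\hat u-u)^2}{\sigma^2}\Big\},\qquad
R_n^\sigma=\inf_{\hat\sigma}\sup_{\mathcal F}E\min\Big\{1,\Big(\frac{\hat\sigma^2}{\sigma^2}-1\Big)^2\Big\}.
$$

After a change of $A$, the class of Cai and Jin is contained in $\mathcal F$. Their decay condition is printed as a limit superior, and we read it as a uniform bound, which is how their proofs use it. On their class $u$ and $\sigma$ lie in compact sets, so projecting onto these sets makes the truncation of the loss immaterial.

### 2.1. Minimax rates

Put

$$
p=1-\eta,\qquad L=\log(e+n\eta^2),\qquad b=A\eta L^{-\alpha/2},\qquad \rho=b/p .
$$

Informally, $\sqrt L$ is the highest usable frequency. The quantity $b$ bounds the nonnull contribution there, and $\rho$ compares it with the smallest possible null fraction. We also write

$$
c_\alpha=\frac{\alpha(\alpha+2)}2,\qquad \vartheta_n=\frac{\log\log n}{\log n},\qquad S=\max\{1,(p^2L)^{1/(1-\alpha)}\}\ \ (\alpha<1).
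$$

In Sections 2 and 3 all bounds hold for $n\ge n_0$, uniformly in $\eta$. The number $n_0$ and the implied constants depend only on $\alpha$, $A$ and $\delta$.

**Theorem 2.1.** *Fix $\alpha,A,\delta>0$.*

(i) *For every $\eta\in(0,1)$,*

$$
R_n^u\asymp\frac1n+\min\Big\{1,\frac{\rho^2}{(1-\rho)_+^2L}\Big\}.
$$

(ii) *If $\alpha<1$, then*

$$
R_n^\sigma\asymp\begin{cases}n^{-1}+\rho^2L^{-2},&\rho\le1,\\ S^{-2},&\rho\ge1.\end{cases}
$$

(iii) *If $\alpha\ge1$, then*

$$
R_n^\sigma\asymp\begin{cases}n^{-1}+L^{-2}\log^2\frac1{1-\rho},&\rho\le1-(c_\alpha+\delta)\vartheta_n,\\ 1,&\rho\ge1-c_\alpha\vartheta_n.\end{cases}
$$

In particular, for all $\alpha>0$ and all $\eta\le\varepsilon_0<1$,

$$
R_n^u\asymp\frac1n+\frac{\eta^2}{\log^{\alpha+1}(e+n\eta^2)},\qquad R_n^\sigma\asymp\frac1n+\frac{\eta^2}{\log^{\alpha+2}(e+n\eta^2)},
$$

with constants now depending on $\varepsilon_0$ as well.

The change at $\alpha=1$ has a simple explanation. When $\rho\ge1$, the decay condition allows the nonnull part to cancel the null at all usable frequencies. To do so, $G$ needs a hole of depth about $p\sqrt L$. For $\alpha<1$ this depth can diverge, and the positivity of $G$ then carries information. As a result $\sigma^2$ remains estimable as long as $p^2\log n\to\infty$, well beyond the point where $u$ is lost.

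### 2.2. An adaptive estimator

For $x>0$ set

$$
r(x)=\frac{e^{x^2/2}}{\sqrt n},\qquad s(x)=\frac{1+r(x)}2\,x .
$$

Let $\mathcal M(x)$ be the set of all $f$ of the form (1.1) with

$$
1-\varepsilon\ge e^{-x},\qquad \frac{\varepsilon}{1-\varepsilon}\sup_{t\ge s(x)}|\hat G(t)|\le r(x).
$$

These sets increase with $x$. Call a positive $x\in n^{-1}\mathbb Z$ a *level* if $(1-r(x))x\ge x_0$, where $x_0$ is the absolute constant of Lemma 6.4.

Let $F_n$ be the empirical distribution function. Find the smallest level $x$ at which some member of $\mathcal M(x)$ has Kolmogorov distance less than $x^2/\sqrt n$ from $F_n$. Let $(\hat\varepsilon,\hat u,\hat\sigma)$ be the parameters of such a member, or $(0,0,1)$ if there is no such level. Choosing the simplest model in a Kolmogorov ball goes back to Donoho (1988), and the selection rule is in the spirit of Lepski (1990).

**Theorem 2.2.** *For all $\alpha,A,\delta>0$, the estimator $\hat u$ attains the rate of Theorem 2.1 for every $\eta\in(0,1)$. The estimator $\hat\sigma^2$ attains it whenever $\rho\le1-\delta$.*

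## 3. Estimating the proportion of nonnull effects

Let $R_n^{\varepsilon,a}$ and $R_n^{\varepsilon,b}$ be the minimax mean squared errors for $\varepsilon$ over $\mathcal F$ when $(u,\sigma)$ is known and unknown, respectively.

**Theorem 3.1.** *Fix $\alpha,A,\delta>0$.*

(i) *For every $\eta\in(0,1)$, $R_n^{\varepsilon,a}\asymp b^2$.*

(ii) *If $\alpha<1$, then $R_n^{\varepsilon,b}\asymp b^2$ for $\rho\le1$, and $R_n^{\varepsilon,b}\asymp S^{-\alpha}$ for $\rho\ge1$.*

(iii) *If $\alpha\ge1$, then*

$$
R_n^{\varepsilon,b}\asymp\begin{cases}b^2\log^\alpha\frac e{1-\rho},&\rho\le1-(c_\alpha+\delta)\vartheta_n,\\ 1,&\rho\ge1-c_\alpha\vartheta_n.\end{cases}
$$

Thus not knowing the null costs only a constant factor when $\rho\le1-\delta$, but it can destroy consistency beyond that range.

**Theorem 3.2.** *For all $\alpha,A,\delta>0$, the estimator of Section 2.2 satisfies $\sup_{\mathcal F}E(\hat\varepsilon-\varepsilon)^2\lesssim b^2+1/n$ whenever $\rho\le1-\delta$. It is therefore rate optimal if also $\eta\ge n^{-1/2}$. No estimator with mean squared error $o(1/n)$ under $N(0,1)$ is rate optimal uniformly in $\eta\in[n^{-1/2},1/2]$.*

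## 4. Exponential decay

Now replace the decay condition by $|\hat G(t)|\le Ae^{-|t|^\gamma}$, with $A>1$ and $\gamma>0$ fixed. Cai and Jin (2010, Section 5) state without proof that the rate is $O(1/n)$ when $\gamma>2$.

**Theorem 4.1.** (i) *Fix $\eta\in(0,1)$. Let $T$ solve $T^2+2T^\gamma=\log n$, and put $b_*=e^{-T^\gamma}$ and $m=\min(\gamma,2)$. Then*

$$
R_n^{\varepsilon,a}\asymp b_*^2,\qquad R_n^{\varepsilon,b}\asymp b_*^2T^{2m},\qquad R_n^u\asymp b_*^2T^{-2},\qquad R_n^\sigma\asymp b_*^2T^{2m-4}.
$$

(ii) *If $\gamma>2$ and $\eta\le n^{-\beta}$ for a fixed $\beta>0$, then all four risks are $O(1/n)$.*

Since $b_*^2=e^{T^2}/n$, for $\gamma>2$ every risk in (i) equals

$$
n^{-1}\exp\{(1+o(1))(\tfrac12\log n)^{2/\gamma}\}.
$$

Under the calibration $\eta=\varepsilon_0n^{-\beta}$, the predicted parametric rate therefore holds if and only if $\beta>0$. The equation for $T$ is analogous to the bandwidth equation of Butucea and Tsybakov (2007) for density deconvolution.

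## 5. Discussion

Theorems 2.1 and 3.1 omit one case: $R_n^\sigma$ and $R_n^{\varepsilon,b}$ for $\alpha\ge1$, when $(1-\rho)/\vartheta_n$ tends to $c_\alpha$ from above. Across this window $R_n^\sigma$ rises from order $\vartheta_n^2$ to order one, and we do not determine the profile of the rise.

For $\sigma^2$ and $\varepsilon$, adaptation is proved only when $\rho$ stays below $1$. Beyond that range our estimator uses $(\alpha,A,\eta)$. We make no claim about the computational cost of the minimum distance estimators.

## 6. Proofs of the main results

Write $\phi$ for the $N(0,1)$ density and $g^{[\lambda]}(x)=\lambda g(\lambda x)$. Except in Section 6.5, put

$$
T=\sqrt L,\qquad t_c=\rho^{1/\alpha}T,\qquad \omega(t)=\eta A|t|^{-\alpha}=b(T/|t|)^\alpha=p(t_c/|t|)^\alpha .
$$

Since $b\to0$ uniformly in $\eta$, whenever $\rho$ is bounded below we have

$$
p\lesssim b\asymp T^{-\alpha},\qquad L=\log n+o(1). \tag{6.1}
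$$

Minimum distance selections can be made measurable by choosing from a countable dense subset.

### 6.1. Lower bounds in Theorems 2.1 and 3.1

By Le Cam's method, two members of $\mathcal F$ at $\chi^2$-distance $O(1/n)$ give a lower bound of the order of the squared separation of their parameters (Tsybakov 2009, Chapter 2). The terms $1/n$ come from the submodel $\varepsilon=0$. The device of matching low frequencies against a heavy-tailed background is taken from Fan (1991) and Cai and Jin (2010).

Let $B$ be the average of the translates of the Fejér density $(1-\cos x)/(\pi x^2)$ by $\pm\pi/2$. Then $B(x)\asymp(1+x^2)^{-1}$, and $\hat B$ vanishes outside $(-1,1)$. Also $B^{[\lambda]}*N(0,v)\gtrsim B^{[\lambda]}$ when $v\lambda^2\le1$.

Let $\kappa_{a,a'}$ be the even trapezoid equal to $1$ on $[0,a]$ and to $0$ on $[a',\infty)$. We use the elementary bound

$$
|g(x)|\le\min\{\|\hat g\|_1,\ \mathrm{TV}(\hat g')/x^2\}, \tag{6.2}
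$$

where TV denotes total variation, together with three lemmas.

**Lemma 6.1.** *Let $\tau\ge1$ and $f_1\gtrsim B^{[1/\tau]}$. Suppose $D=\hat f_0-\hat f_1$ is Lipschitz, vanishes on $[-\tau,\tau]$, and satisfies $|D(t)|+|D'(t)/t|\lesssim n^{-1/2}e^{-(t^2-\tau^2)/4}$ almost everywhere outside it. Then $\int(f_0-f_1)^2/f_1\lesssim1/n$.*

**Lemma 6.2.** *For all large $\tau$ there is a real function $k=g^{[\tau]}$ with $\int k=1$, where $g$ stays in a bounded subset of the Schwartz space, such that*

$$
|(\phi-k*\phi)^{(j)}(x)|\le C\min\{e^{-\tau^2/4},e^{-0.3x^2}\},\qquad j=0,1,2.
$$

**Lemma 6.3.** *Let $\kappa_*(t)=e^{-\alpha(|t|-1)_+}$, $\hat P_1(t)=\frac\alpha2(1-|t|)_++\frac\alpha4(1-|t|)_+^2$ and $\hat P_2=\hat P_1+\kappa_*$. Then $\hat P_1+\hat P_2\le|t|^{-\alpha}$, $P_1\ge0$ and $|P_1|+|P_2|\lesssim B$. If $\alpha\le1$, then also $P_2\ge0$.*

**Step 1: $\rho\le\rho_1$, for any fixed $\rho_1$.** Given $p_1\ge p$, $d$, $v$, a density $H$ and a kernel $k$ of integral one, put $\mu=p_1N(d,v)-p\delta_0$ and

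$$
\begin{aligned}
f_1&=p_1N(d,1+v)+(1-p_1)H*N(0,1+v),\\
f_0&=p\phi+\eta G_0*\phi,\qquad \eta G_0=(1-p_1)H*N(0,v)+\mu*k .
\end{aligned}\tag{6.3}
$$

Then $\int G_0=1$ and $f_1-f_0=\mu*(\phi-k*\phi)$.

Take $k$ from Lemma 6.2 with $\tau=KT$, where $K\ge5$ is a large constant. Let $J$ be the density proportional to $(1+x^2)^{-2}$, and set

$$
H=(1-c_1\tau^{-\alpha})J^{[\lambda]}+c_1\tau^{-\alpha}J^{[\tau]}.
$$

As $\hat J$ decays exponentially, small constants $c_1,\lambda$ give $|\hat H(t)|\le\frac A2(2|t|)^{-\alpha}$.

Let one of the three numbers $p_1-p$, $pd\tau$, $pv\tau^2$ equal $\theta=c_2\eta\tau^{-\alpha}$, and let the other two vanish. Since $\rho\le\rho_1$, a small $c_2$ ensures $d\tau\le1$, $v\tau^2\le0.1$ and $1-p_1\ge\eta/2$. In particular $f_1\in\mathcal F$.

For a smooth function $h$, in the three cases $\mu*h$ equals

$$
\theta h,\qquad -pd\int_0^1h'(\cdot-yd)\,dy,\qquad \frac{pv}2\int_0^1h''*N(0,yv)\,dy. \tag{6.4}
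$$

Taking $h=k$ shows that $\mu*k=\theta\tilde g^{[\tau]}$, with $\tilde g$ bounded in the Schwartz space. Hence

$$
|\mu*k|\le C\theta J^{[\tau]},\qquad |\hat\mu(t)\hat k(t)|\le Cc_2\eta|t|^{-\alpha}.
$$

Since $H*N(0,v)\gtrsim\tau^{-\alpha}J^{[\tau]}$, a small $c_2$ gives $G_0\ge0$ and $f_0\in\mathcal F$.

Taking $h=\phi-k*\phi$ in (6.4) gives $|f_1-f_0|\lesssim\theta\min\{e^{-\tau^2/4},e^{-0.28x^2}\}$. We use the two bounds with powers $0.2$ and $1.8$, together with $f_0\ge p\phi$:

$$
\int\frac{(f_1-f_0)^2}{f_0}\lesssim\frac{\theta^2}{p}e^{-\tau^2/20}\int e^{-0.004x^2}dx\lesssim\eta^2e^{-L}\le\frac1n .
$$

The bound $\theta^2/p\lesssim\eta^2$ is clear for $\eta\le1/2$. Otherwise it follows from $\theta^2/p\lesssim b\rho_1$.

The three separations have orders $b$, $\rho/T$ and $\rho/T^2$. The first pair shares the same null. Applying it with $\min(\eta,1/2)$ in place of $\eta$ gives the lower bound in Theorem 3.1(i) for all $\eta$.

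**Step 2: variance and proportion for larger $\rho$.** Here $\rho\ge1/2$, so (6.1) applies. Fix $\lambda\le1$ with $(2\lambda)^\alpha\le A/8$, and let $P(V>t)=\min\{1,(\lambda/t)^\alpha\}$. For $\Lambda\ge1$ define

$$
H=\tfrac12B^{[1/T]}+\tfrac12E\,B^{[V\wedge\Lambda]} .
$$

Then $|\hat H(t)|\le(\lambda/|t|)^\alpha1_{\{|t|<\Lambda\}}$ and $H\gtrsim B+\Lambda^{-\alpha}B^{[\Lambda]}$.

For $0<v\le\Lambda^{-2}$ put $p_1=c_1v^{\alpha/2}$, where $c_1\le1/2$ is so small that $p_1e^{-vt^2/2}\le\frac A8|t|^{-\alpha}$. Let $k$ be a kernel whose transform $\kappa$ satisfies $0\le\kappa\le1$ and $\kappa(0)=1$. Use (6.3) with $d=0$, but with $G_0$ now defined by

$$
\eta G_0=(1-p_1)H*N(0,v)+p_1N(0,v)-pk .
$$

Then $\hat f_0-\hat f_1=p(1-\kappa)e^{-t^2/2}$ and $f_1\gtrsim B^{[1/T]}$. Both densities belong to $\mathcal F$ if, for a small constant $c_2$,

- (a) $p_1\ge2p$ and $p\Lambda^\alpha\le A/4$;
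- (b) $p|k|\le c_2H$;
- (c) $p\kappa(t)\le\omega(t)+p_1e^{-vt^2/2}$ for all $t$.

Indeed, (b) gives $G_0\ge0$. For $|t|<\Lambda$, (a) gives $\eta|\hat G_0|\le\frac A2|t|^{-\alpha}\le\omega$. For $|t|\ge\Lambda$ we have $\eta\hat G_0=p_1e^{-vt^2/2}-p\kappa$, and (c) applies. The variances differ by $v$, and the proportions by order $v^{\alpha/2}$.

*The case $\alpha<1$, with $\rho\ge\rho_1$ large.* Take

$$
\kappa=\kappa_{T,2T},\qquad \Lambda=\max\{1,(KpT)^{1/(1-\alpha)}\},\qquad v=\Lambda^{-2}.
$$

Given $K$, choose $\rho_1\ge2^\alpha$ so large that $\Lambda\le T$. Then $p\Lambda^\alpha\le1/K$, and by (6.2),

$$
p|k(x)|\lesssim\frac{pT}{1+T^2x^2}\lesssim K^{-1}\Lambda^{-\alpha}B^{[\Lambda]}(x).
$$

So (a) and (b) hold for large $K$, and (c) holds because $p\le\omega(2T)$. Lemma 6.1 applies with $\tau=T$, and $v\asymp1/S$. For $1\le\rho\le\rho_1$ we have $S\asymp L$, so Step 1 suffices.

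*The case $\alpha\ge1$.* Both kernels used below satisfy $|k(x)|\le C\min(T,x^{-2})$. We first check (b) with a constant $\Lambda$.

If $\alpha>1$, then $pT\to0$, so $p|k|=o(1)B$. If $\alpha=1$, then $pT\le2A$, while $H(x)\gtrsim E(V\wedge\Lambda)\gtrsim\log\Lambda$ on $|x|\le1/\Lambda$. A large fixed $\Lambda$ gives (b) on this interval, and outside it $p|k|=o(1)B$.

First let $\rho_0\le\rho\le1-1/L$, with $\rho_0$ close to $1$. Take $\kappa=\kappa_{T,T+1}$ and $v=L^{-1}\log\frac1{1-\rho}$. Condition (a) holds if $\rho_0$ is close enough to $1$. For large $n$ we have $\alpha\le T$ and $v(T+1)\le1$, whence

$$
\kappa(t)\le\min\{(T/|t|)^\alpha,\ e^{-v(t^2-T^2)/2}\}.
$$

Moreover $p-b=p(1-\rho)\le p_1e^{-vT^2/2}$. Writing $p\kappa=b\kappa+(p-b)\kappa$ proves (c), and Lemma 6.1 applies with $\tau=T$. With Step 1 for $\rho\le\rho_0$, this gives the first lower bound in part (iii) of both theorems.

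Next let $\rho\ge1-c_\alpha\vartheta_n$. The classes increase with $\eta$ and $\rho$ is continuous in $\eta$, so we may decrease $\eta$ until equality holds. Then $T^2-t_c^2=(\alpha+2)\log L+o(1)$, and so

$$
pT^{-2}e^{-t_c^2/2}\asymp n^{-1/2}.
$$

Take $v=\Lambda^{-2}$ and $\kappa(t)=\kappa_*(t/t_c)$. Condition (a) holds because $p\to0$, and (c) holds because $p\kappa\le\omega$. For $|t|>t_c$ we have $1-\kappa(t)\lesssim(t^2-t_c^2)/T^2$ and $|\kappa'(t)/t|\lesssim T^{-2}$. Lemma 6.1 therefore applies with $\tau=t_c$, and both separations have order one.

**Step 3: the mean for larger $\rho$.** By Step 1 and monotonicity in $\eta$, we may assume $\rho_0\le\rho\le1$. Put

$$
\Delta=T+1-t_c\asymp1+(1-\rho)T .
$$

The ratio $\Delta/t_c$ is as small as we wish when $\rho_0$ is close to $1$ and $n$ is large. Choose a multiple $d$ of $2\pi/t_c$ in $[1/(4\Delta),1/(2\Delta)]$.

Let $\zeta$ be even and piecewise linear. On the positive axis it equals $1$ on $[t_c,t_c+\Delta]$ and falls to $0$ at $t_c-\Delta$ and $t_c+2\Delta$. With $a_j(t)=p\hat P_j(t/t_c)$, define

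$$
\begin{aligned}
m_0&=(1-\zeta)(a_1+a_2e^{idt})+\tfrac12\zeta p(e^{idt}-1),\\
m_1&=(1-\zeta)(a_2+a_1e^{idt})-\tfrac12\zeta p(e^{idt}-1).
\end{aligned}
$$

Since $a_2-a_1=p$ on $[-t_c,t_c]$,

$$
p+m_0(t)=pe^{idt}+m_1(t),\qquad |t|\le T. \tag{6.5}
$$

Lemma 6.3 gives $a_1+a_2\le\omega$. On the support of $\zeta$ we have $|e^{idt}-1|\le1$ and $\omega\ge p/2$. Hence $|m_j|\le\min(\omega,Cp)$.

Apart from $a_1+a_2e^{idt}$ or $a_2+a_1e^{idt}$, each $m_j$ consists of a term containing the factor $\zeta$. This term has $L^1$ norm $O(p\Delta)$, and its derivative has total variation $O(p/\Delta)$. By (6.2), its inverse transform is bounded in modulus by $C_1pB^{[\Delta]}$, with $C_1=C_1(\alpha)$.

Fix $\lambda$ with $A\lambda^{-\alpha}\ge1$ and define real functions $Q_j$ by

$$
\eta\hat Q_j(t)=m_j(t)+C_1p\hat B(t/\Delta)+\tfrac c2\{\hat B(t/\lambda)+\hat B(Tt)\},\qquad c=\eta-m_0(0)-C_1p\to1 .
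$$

They integrate to one. For $\alpha\le1$ they are nonnegative by Lemma 6.3. For $\alpha>1$, the negative contribution of $P_2$ is at most $CpT\,B=o(1)B$, which the last term absorbs.

The bound $\eta|\hat Q_j|\le\omega$ is automatic for $|t|\le\lambda$. For $\lambda<|t|<\Delta$ it follows from $(C+C_1)p\le p(t_c/\Delta)^\alpha$. For the remaining $t$ it is the bound on $m_j$.

Thus $f_j=pN(jd,1)+\eta Q_j*\phi$ belongs to $\mathcal F$ for $j=0,1$. By (6.5), Lemma 6.1 applies with $\tau=T$. The means differ by $d\asymp1/\Delta$, as required. ∎

### 6.2. Proof of Theorem 2.2 and the upper bound in Theorem 3.2

To compare two densities, we apply an affine map so that the one with the smaller null variance has null $N(0,1)$. Call it $f_0$, and let the other, $f_1$, have null $N(d,1+v)$. Write $w_j=1-\varepsilon_j$. Then $\psi_j(t)=e^{t^2/2}\hat f_j(t)$ satisfies

$$
\psi_0(t)=w_0+\varepsilon_0\hat G_0(t),\qquad \psi_1(t)=e^{idt-vt^2/2}\{w_1+\varepsilon_1\hat G_1(\sqrt{1+v}\,t)\}. \tag{6.6}
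$$

Whichever density is the true one, the normalized errors in the mean and variance are at most $|d|$ and $v$.

**Lemma 6.4.** *There is an absolute constant $x_0$ with the following property. Let $x>0$, $r=r(x)$ and $(1-r)x\ge x_0$. If $f_0,f_1\in\mathcal M(x)$ are within Kolmogorov distance $2x^2/\sqrt n$, then*

$$
|d|\le\frac{Cr}{(1-r)x}.
$$

*If also $r\le1-\delta$, then $vx^2+|w_1/w_0-1|+|w_0/w_1-1|\le C_\delta r$.*

Let $F$ be the true distribution function and $W=\sqrt n\|F_n-F\|_\infty$. Then $P(W>y)\le2e^{-2y^2}$ (Massart 1990). Suppose that $f\in\mathcal M(x_f)$ for a level $x_f$. There are three possibilities.

- If $W<x_f^2$, the selected level is at most $x_f$. Lemma 6.4 applies at $x_f$ to the estimate and the truth.
- If $x_f^2\le W\le\log n-3$, take a grid point $x$ with $W<x^2\le W+1$. It is a level, because $(1-r(x))x$ is concave and is at least $x_0$ at both $x_f$ and $\sqrt{\log n-2}$. Lemma 6.4 applies at $x$ with $r(x)\le1/e$, so all errors are $O(e^{W/2}/\sqrt n)$.
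- If $W>\log n-3$, this last bound is trivial for the truncated errors.

Therefore

$$
\text{each truncated error}\ \le\ (\text{its bound in Lemma 6.4 at }x_f)+Ce^{W/2}/\sqrt n. \tag{6.7}
$$

The last term contributes $O(1/n)$ to the risk. It remains to choose $x_f$ for $f\in\mathcal F$. We may assume $\rho<1$. Put $w=1-\varepsilon\ge p$, and let $K\ge3^\alpha$ be a large constant.

*Case 1: $b/w\le1/(8K)$.* Choose a grid point $x$ with $r(x)\in[R,2R]$, where $R=K(b/w+n^{-1/2})$. Then $r(x)\le1/2$. Since $nb^2=A^2(e^L-e)L^{-\alpha}$, a large $K$ gives

$$
x^2\ge\log\{K^2(1+nb^2)\}\ge\max\{L/2,\,4x_0^2\}.
$$

Thus $x$ is a level, $s(x)\ge T/3$, and $\omega(s(x))/w\le3^\alpha b/w\le r(x)$. The condition $w\ge e^{-x}$ is clear for $\eta\le1/2$. For $\eta>1/2$ it follows from $w\ge b\gtrsim T^{-\alpha}$ and $T\to\infty$.

So $f\in\mathcal M(x)$. The bounds of Lemma 6.4 for $u$, $\sigma^2$ and $\varepsilon$ are of order at most $n^{-1/2}$ plus $\rho/T$, $\rho/T^2$ and $b$, respectively.

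*Case 2: $b/w>1/(8K)$.* Now (6.1) holds. Put $\theta=(1-\rho)/(4\alpha+4)$. If $\theta T<2x_0$, the claim for $u$ is trivial, and $\rho\le1-\delta$ cannot hold for large $n$.

Otherwise choose a grid point $x$ with $1-r(x)\in[\theta,2\theta]$. Then $x^2=L+O(1)$, so $x$ is a level and $s(x)\ge(1-2\theta)T$. Hence

$$
\omega(s(x))/w\le\rho(1-2\theta)^{-\alpha}\le1-2\theta\le r(x),
$$

and $w\ge b\ge e^{-x}$. Lemma 6.4 gives the bound $C/((1-\rho)T)$ for the mean. If $\rho\le1-\delta$, it also gives $C/T^2$ for the variance and $Cw\lesssim b$ for the proportion. As $\rho\asymp1$, these are the required rates. ∎

### 6.3. The remaining upper bounds in Theorems 2.1 and 3.1

If $n\eta^2\le1$, the estimate $0$ of $\varepsilon$ has risk at most $\eta^2\asymp b^2$. If $n\eta^2\ge1$, then

$$
e^{L/2}/n\lesssim\eta^2e^{-L/2}\lesssim b^2 .
$$

When the null is known to be $N(0,1)$, the estimator of Cai and Jin,

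$$
1-e^{t^2/2}\,n^{-1}\sum_j\cos(tX_j), \tag{6.8}
$$

has risk at most $\omega(t)^2+e^{t^2}/n$. The choice $t^2=L/2$ proves Theorem 3.1(i).

In view of Section 6.2, only $\sigma^2$ and $\varepsilon$ with $\rho\ge1/2$ remain. We may assume $p\ge1/T$ if $\alpha<1$, and $\rho\le1-(c_\alpha+\delta)\vartheta_n$ if $\alpha\ge1$, since the other claimed bounds are trivial.

**The estimator.** Let $Y_i=|X_{2i}-X_{2i-1}|$ for $i\le T^{2\alpha+4}$. Call a scale $\sigma'$ *covered* if $\sigma'<Y_i<2\sigma'$ for some $i$. Each pair covers the true scale with probability at least $cp^2$, so the true scale is covered with probability at least $1-e^{-cT^2}$.

Let $\mathcal T$ be the set of frequencies $j/(T^2Y_i)$ with $1\le j\le4T^3$, and let $\varphi_n$ be the empirical characteristic function of the remaining observations. Select any $g\in\mathcal F$ with a covered scale such that

$$
\max_{t\in\mathcal T}|\hat g(t)-\varphi_n(t)|<(\log T)/\sqrt n,
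$$

and use a fixed default if there is none. By Hoeffding's inequality, the true density qualifies except with probability $T^Ce^{-c\log^2T}$. This is smaller than any power of $1/T$ and may be ignored.

Normalize the estimate and the truth as in (6.6). For some $h\in[T^{-2}/2,T^{-2}]$, all multiples $t$ of $h$ in $(0,2T]$ satisfy

$$
|\psi_0(t)-\psi_1(t)|\le\xi(t):=2e^{t^2/2}(\log T)/\sqrt n .
$$

Comparing moduli at these grid points gives

$$
|w_0-w_1e^{-vt^2/2}|\le(1+e^{-vt^2/2})\omega(t)+\xi(t). \tag{6.9}
$$

Note that $\xi(t)\le n^{-1/4}$ for $t\le T/2$.

**Reduction to the variance.** We claim that

$$
|w_0-w_1|\lesssim v^{\alpha/2}+T^{-\alpha}. \tag{6.10}
$$

This is trivial if $v>1$. Otherwise take a grid point $U\in[U_0/2,U_0]$, where $U_0=\min(v^{-1/2},T/4)$. Applying (6.9) at $U$ and $2U$ gives

$$
w_1(e^{-vU^2/2}-e^{-2vU^2})\lesssim U^{-\alpha},
$$

and so $w_1vU^2\lesssim U^{-\alpha}$. Using (6.9) at $U$ once more proves (6.10). It therefore suffices to bound $v$.

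**The case $\alpha<1$.** We use positivity through Fejér weights, a device also found in Jin (2008) and Carpentier and Verzelen (2019). Let $M=\lfloor T/(2h)\rfloor$. The function $M^{-1}\sum_{|j|<M}(1-|j|/M)e^{ijy}$ is nonnegative and equals $1$ at $y=0$. Hence, for $v>0$,

$$
\begin{aligned}
w_0&\le\frac1M\sum_{|j|<M}\Big(1-\frac{|j|}M\Big)\psi_0(jh)\\
&\le\frac1M+n^{-1/4}+\frac2{Mh}\int_0^\infty e^{-vt^2/2}(w_1+At^{-\alpha})\,dt\\
&\le o(p)+\frac CT\big(w_1v^{-1/2}+v^{-(1-\alpha)/2}\big).
\end{aligned}
$$

If $vT^2$ exceeds a large constant, insert (6.10) and absorb the multiple of $w_0$ on the right. This yields $pT\lesssim v^{-(1-\alpha)/2}$. In all cases,

$$
v\lesssim T^{-2}+(pT)^{-2/(1-\alpha)}.
$$

The right side has order $1/L$ for $1/2\le\rho\le1$ and order $1/S$ for $\rho\ge1$. With (6.10), this proves part (ii) of both theorems.

**The case $\alpha\ge1$.** For large $n$,

$$
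T^2-t_c^2=L(1-\rho^{2/\alpha})\ge(\alpha+2+\delta/\alpha)\log L .
$$

Let $t$ be the first grid point with $t^2\ge t_c^2+\delta'(T^2-t_c^2)$, where $\delta'>0$ is a small constant. Then

$$
1-\omega(t)/p\gtrsim1-\rho,\qquad \xi(t)=o(T^{-\alpha-2})=o(p(1-\rho)).
$$

Since $w_0,w_1\ge p\ge\omega(t)$ and $p\gtrsim T^{-\alpha}$, (6.9) and (6.10) give

$$
w_0(1-\rho)\lesssim w_1e^{-vt^2/2}\lesssim w_0(1+vT^2)^{\alpha/2}e^{-cvT^2}.
$$

Thus $vT^2\lesssim\log\frac e{1-\rho}$. With (6.10), this proves part (iii) of both theorems. ∎

### 6.4. The last claim of Theorem 3.2

Let $G$ have a smooth compactly supported density, dilated so that it satisfies the decay condition. Take the null $N(0,1)$ and $\varepsilon=\eta=K/\sqrt n$, with $K\ge1$ fixed. The $\chi^2$-distance from $\phi$ is $O(1/n)$, so the law of the sample is contiguous to $N(0,1)^{\otimes n}$.

An estimator with risk $o(1/n)$ under $N(0,1)$ is therefore $o_P(n^{-1/2})$ under this alternative as well. Its risk there is at least $(K^2-o(1))/n$, whereas $b^2=A^2K^2n^{-1}\log^{-\alpha}(e+K^2)$. The ratio is unbounded in $K$. ∎

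### 6.5. Proof of Theorem 4.1

**Lower bounds in (i).** Use (6.3) with $\tau=T-1/T$, $\hat k=\kappa_{\tau,T}$ and $H=\frac12(B^{[\lambda]}+B^{[1/T]})$, where $Ae^{-(2\lambda)^\gamma}\ge1$. For a small $c>0$, let $(p_1,d,v)$ be one of

$$
(p+cb_*,0,0),\qquad(p,cb_*/T,0),\qquad(pe^{vT^2/2},0,v)\ \text{ with } v=cb_*T^{m-2}.
$$

For $|t|\le T$ we have $T^{m-2}(T^2-t^2)\lesssim T^\gamma-|t|^\gamma$. In each case, therefore,

$$
|\hat\mu(t)|\le Ccb_*(1+T^\gamma-|t|^\gamma)\le Cce^{-|t|^\gamma}.
$$

By (6.2), $|\mu*k|\le b_*T^CB=o(1)B$. So both densities belong to the class when $c$ is small.

For $|t|>\tau$ we have $|\hat\mu|\lesssim b_*(1+t^2-\tau^2)$, $|\hat\mu'|\lesssim b_*|t|$ and $|\hat k'|\le T$. Since $b_*e^{-\tau^2/2}\asymp n^{-1/2}$, Lemma 6.1 applies. The first choice gives the bound on $R_n^{\varepsilon,a}$ and the second the bound on $R_n^u$. The third gives the bounds on $R_n^\sigma$ and $R_n^{\varepsilon,b}$.

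**Upper bounds in (i).** For a known null, use (6.8) with $t=T$.

Otherwise apply the estimator of Section 2.2 to half of the sample, and use it to standardize the other half. The present class lies in $\mathcal F(4,A',\eta)$ for some $A'$. By (6.7), with probability $1-O(1/n)$ the standardized null parameters satisfy

$$
|u_1|+|\sigma_1^2-1|\lesssim\log^{-2}n .
$$

We condition on a first half for which this holds.

Let $t_2=T+2/T$ and $t_1=t_2-T^{1-m}$. Let $Z_j$ be the empirical characteristic function of the standardized half at $t_j$, and write

$$
Z_j=w\,e^{iu_1t_j-\sigma_1^2t_j^2/2}(1+e_j),\qquad w=1-\varepsilon . \tag{6.11}
$$

We have $(\sigma_1t_j)^\gamma\ge T^\gamma-C$ and $\sigma_1^2t_j^2\le T^2+C$. So $e_j$ is a bias $O(b_*)$ plus an average of independent centered variables bounded by $Cb_*\sqrt n$. In particular $E|e_j|^4\lesssim b_*^4$.

Estimate the parameters by solving

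$$
\log|Z_j|=\log w-\sigma_1^2t_j^2/2\quad(j=1,2),\qquad \arg Z_2=u_1t_2,
$$

and clip the estimate of $w$ at $1$. If $e_*=|e_1|+|e_2|\le1/2$, the errors in $u_1$, $\sigma_1^2$ and $w$ are at most constant multiples of

$$
\frac{e_*}{t_2},\qquad\frac{e_*}{t_2^2-t_1^2},\qquad\frac{e_*t_2^2}{t_2^2-t_1^2}. \tag{6.12}
$$

Here $t_2^2-t_1^2\asymp T^{2-m}$, and the complementary event has negligible probability $O(b_*^4)$. This proves (i).

**Proof of (ii).** Standardize in the same way. Put $\tau=2(\log n)^{1/\gamma}$ and $N=\lfloor\beta\log n/5\rfloor$, so that $\tau^2=o(N)$ and $64^N\eta\le1$. The polynomial $P(z)=\sum_{j<N}\binom{N-1+j}{j}z^j$ satisfies $P(1)\le4^N$ and the classical identity

$$
y^NP(1-y)+(1-y)^NP(y)=1,
$$

used by Daubechies (1988). Set $K(x)=y^NP(1-y)$ with $y=e^{i\tau x/N}$. All frequencies of $K$ are at least $\tau$, and its coefficients have absolute sum at most $8^N$. The identity gives $|1-K(x)|\le(4\tau|x|/N)^N$.

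Take $t_1=0$ and $t_2=1$, and let $Z_j$ be the average of $K(Y)e^{it_jY}$ over the standardized observations $Y$. Under the null component,

$$
E|1-K(Y)|^2\le(C\tau^2/N)^N\le1/n .
$$

The nonnull component contributes at most $\eta8^NAe^{-(\tau/2)^\gamma}\le A/n$ to the mean of a summand, and at most $1$ to its second moment. Thus (6.11) holds with $E|e_j|^2\lesssim1/n$. Now (6.12) and Chebyshev's inequality prove (ii). ∎

## APPENDIX

### A.1. Proof of Lemma 6.1

We have $1/f_1(x)\lesssim\tau+x^2/\tau$. By Parseval's formula,

$$
\int\frac{(f_0-f_1)^2}{f_1}\lesssim\tau\|D\|_2^2+\frac{\|D'\|_2^2}{\tau}\lesssim\frac1{n\tau}\int_\tau^\infty t^2e^{-(t^2-\tau^2)/2}dt\lesssim\frac1n .\qquad∎
$$

### A.2. Proof of Lemma 6.2

Take a real even Schwartz function $g_0$ with $\hat g_0=1$ on $[-2,2]$. The transform of $g_0^{[\tau]}(x)e^{-x^2}$ is $E\hat g_0((t+\sqrt2Z)/\tau)$, with $Z\sim N(0,1)$. On $[-\tau,\tau]$ this equals $1+O(e^{-\tau^2/4})$.

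Normalize the function to have integral one and call it $k$. The corresponding $g$, a bounded multiple of $g_0(x)e^{-x^2/\tau^2}$, stays bounded in the Schwartz space. Fourier inversion gives

$$
\|(\phi-k*\phi)^{(j)}\|_\infty\le\int|t|^je^{-t^2/2}|1-\hat k(t)|\,dt\lesssim e^{-\tau^2/4}.
$$

The other bound follows from $|\phi^{(j)}(x)|\lesssim e^{-3x^2/7}$, $\int|k(y)|e^{y^2}dy\le C$ and $y^2+\frac37(x-y)^2\ge0.3x^2$. ∎

### A.3. Proof of Lemma 6.3

For $0<t\le1$,

$$
\hat P_1+\hat P_2=1+\alpha\{(1-t)+(1-t)^2/2\}\le1-\alpha\log t\le t^{-\alpha}.
$$

For $t\ge1$ use $t\le e^{t-1}$. With $\operatorname{sinc}x=(\sin x)/x$, direct integration gives

$$
P_1(x)=\frac{\alpha(2-\cos x-\operatorname{sinc}x)}{2\pi x^2},\qquad
P_2(x)-P_1(x)=\frac{\alpha(\cos x+\alpha\operatorname{sinc}x)}{\pi(\alpha^2+x^2)} .
$$

Both are $O(B)$, and $P_1\ge0$. Where the second expression is negative, replacing $\alpha^2+x^2$ by $x^2$ only decreases it. There, for $\alpha\le1$,

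$$
\frac{2\pi x^2}{\alpha}P_2(x)\ge2+\cos x+(2\alpha-1)\operatorname{sinc}x\ge0 .\qquad∎
$$

### A.4. Proof of Lemma 6.4

Put $s=s(x)$ and $\Delta=(1-r)x/4\ge x_0/4$, and let $I=[s,s+\Delta]$. For $t\in I$, let $\nu_t$ be the symmetric triangular density on $[t,t+1]$. Let $\nu$ be either some $\nu_t$ or their average over $t\in I$. For $x_0\ge16$ its support lies in $[s,x-3]$.

Define $K(y)=\int e^{izy}e^{z^2/2}\nu(z)\,dz$. By the Cauchy–Schwarz inequality and Parseval's formula,

$$
\|K'\|_1\lesssim\|(1+y^2)^{1/2}K'\|_2\lesssim x^2e^{(x-3)^2/2}.
$$

Integrate any translate of $K$ by parts against the difference of the two distribution functions. For large $x_0$ and every real $y$, this gives

$$
\Big|\int\nu(z)e^{izy}(\psi_0-\psi_1)(z)\,dz\Big|\le Cx^4e^{-3x}r\le w_0\xi,\qquad \xi:=re^{-x}.
$$

Put $a(z)=(w_1/w_0)e^{-vz^2/2}$. By (6.6) and the definition of $\mathcal M(x)$, every absolutely convergent sum $q(z)=\sum_jc_je^{iy_jz}$ satisfies

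$$
\Big|\int\nu q\,(1-ae^{idz})\,dz\Big|\le r\int\nu|q|(1+a)\,dz+\xi\sum_j|c_j| . \tag{A.1}
$$

*Variance and weights.* Let $a_t=\int\nu_ta$. Taking $q=1$ and $q=e^{-idz}$ gives

$$
|1-a_t|\le(r+\xi)(1+a_t),\qquad r+\xi\le\min\{2r,(1+r)/2\}.
$$

If $r\le1-\delta$, it follows that $|\log a_t|\le C_\delta r$ on $I$. Since $a_{s+\Delta}\le e^{-vs\Delta}a_s$, we obtain $vx^2\le C_\delta r$. The relation $e^{-vx^2/2}\le a_sw_0/w_1\le1$ then gives $|\log(w_1/w_0)|\le C_\delta r$, which proves the second claim.

*A first bound on the mean.* Put $\theta=1-r\ge1/x$ and

$$
Q(y)=\Big(-\cos y-\frac{1+r}2\Big)_+ .
$$

This function is periodic and 1-Lipschitz, so its Fourier coefficients have absolute sum at most an absolute constant. Its mean is at least $c\theta^2$.

Apply (A.1) with $q(z)=Q(dz)$ and the averaged $\nu$. Where $q>0$, we have $1-a\cos(dz)\ge\frac{1+r}2(1+a)$. Hence $\theta\int\nu q\le C\xi$.

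The averaged $\nu$ equals $1/\Delta$ on $[s+1,s+\Delta]$. If $|d|(\Delta-1)\ge2\pi$, complete periods of $q$ cover at least half of that interval, so $\int\nu q\ge c\theta^2$. This would give $x^{-3}\le Ce^{-x}$, which is false for large $x_0$. Therefore $|d|\Delta\le3\pi$, and the first claim follows when $r\ge1/2$.

*The mean when $r\le1/2$.* Here $|a_t-1|\le Cr$, and $|\int\nu_tae^{idz}dz-a_te^{idt}|\le|d|a_t$. So (A.1) with $q=1$ yields

$$
|1-e^{idt}|\le C(r+|d|),\qquad t\in I.
$$

Compare $t=s$ with $t=s+\Delta/3$. Since $|d|\Delta/3\le\pi$, we obtain $|d|\Delta\le C(r+|d|)$ with an absolute constant $C$. For large $x_0$ the last term is absorbed, and $|d|\le Cr/\Delta$. ∎
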